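\documentclass[12pt]{article}

\usepackage{latexsym,amssymb,amsmath}
\newcommand{\z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newtheorem{lem}{Lemma}[section]
\newtheorem{co}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.}}{\hspace*{\fill}$\Box$\par\medskip}

\begin{document}
\title{Ascending HNN extensions of finitely presented residually finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There is a finitely presented, residually finite group with an ascending
HNN extension that is not residually finite. This answers a question of
Sapir and Wise. The base can be taken to be soluble of derived length 3 and
residually torsion free nilpotent, with the extension non Hopfian. We also
construct an infinite, finitely presented, residually finite base for which
every finite quotient of the extension is cyclic.
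\end{abstract}

\section{Introduction}

A basic test for a property of groups is whether it survives the formation
of mapping tori. Mal'cev showed that if $G$ is finitely generated and
residually finite then so is $G\rtimes_\alpha\z$ for every automorphism
$\alpha$. If instead we have an injective endomorphism $\theta$ then the
mapping torus is the ascending HNN extension
\[G*_\theta=\langle G,t\,|\,tgt^{-1}=\theta(g)\mbox{ for all }g\in G\rangle,\]
and now the outcome depends on the base $G$. The extension is residually
finite if $G$ is virtually polycyclic by \cite{hw}, if $G$ is finitely
generated and metabelian by \cite{rs}, and if $G$ is finitely generated and
linear by the theorem of Borisov and Sapir in \cite{bs}. On the other hand
Sapir and Wise gave in 2002 finitely generated, residually finite bases for
which $G*_\theta$ is non Hopfian or has very few finite quotients. Their
bases are not finitely presented, and they asked in \cite{sw} whether a
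finitely presented, residually finite group can have an ascending HNN
extension which is not residually finite.

Three later results come close to this question. Rhemtulla and Shirvani
found in \cite{rs} a 3-generator, residually finite soluble group of derived
length 3 with such an extension. Button, in \cite{bu} Proposition 6.4, used
the commutator subgroup of the Grigorchuk group as a base to obtain an
extension all of whose finite quotients are cyclic. Neither result supplies
a finitely presented base. More recently Kim, Kim and Lee settled in
\cite{kkl} the analogous question for the Hopf property, by giving a non
Hopfian ascending HNN extension of a finitely presented Hopfian group.

In this paper we show that the answer to the question of Sapir and Wise is
yes, and that each of these three results holds with a base that is both
finitely presented and residually finite.

Our starting point, set out in Section 2, is the idea running through
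\cite{bu}. A finitely generated group has only finitely many homomorphisms
to a given finite group, so on repeated composition with $\theta$ each of
them becomes periodic, and the periodic ones are those that extend to a
cyclic cover of $G*_\theta$. Button uses this to produce finite quotients,
for instance by showing that if $\theta$ is invertible on $G/G^p[G,G]$ then it
is invertible on the quotients by all terms of the lower central $p$-series.
We use it to rule finite quotients out. Our groups are built from rings with
a notion of degree, and they are residually finite because we can discard
terms of high degree. The endomorphism raises degrees, so what is seen in
these truncations is lost on passing to periodic quotients.

In Section 3 we apply this to a group of $4\times 4$ triangular matrices.
Theorem \ref{sol} gives a finitely presented base which is soluble of
derived length 3 and residually torsion free nilpotent, and which has a non
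Hopfian ascending HNN extension. The derived length is the least possible.
The same group gives a finitely presented counterexample to a question of
Hirshon on endomorphisms of residually finite groups.

The rest of the paper deals with the extreme case, in which none of the base
survives. In Section 4 we place any finitely presented algebra over $\F$
inside a finitely presented semidirect product. In Section 5 we amalgamate
one such product with $GL_{10}(\F[z])$. The result, Theorem \ref{main}, is an
infinite, finitely presented, residually finite group $G$ with an injective
endomorphism $\theta$ such that every finite index subgroup of $G$ contains
some $\theta^k(G)$. Thus $G*_\theta$ has the same finite quotients as $\z$.

\section{Periodic finite images}

We write $[a,b]=aba^{-1}b^{-1}$, and $N\le_f G$ or $N\unlhd_f G$ for a
subgroup or normal subgroup of finite index. The finite residual of a group
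is the intersection of its finite index subgroups. Matrix units are denoted
by $E_{ij}$, and $e_{ij}(r)=1+rE_{ij}$ for $i\ne j$.

The exponent sum of $t$ maps $G*_\theta$ onto $\z$, with kernel
$\bigcup_{k\ge 0}t^{-k}Gt^k$ equal to the normal closure of $G$. The preimages
of the non trivial subgroups of $\z$ are the {\bf cyclic covers}. By \cite{bu}
Proposition 6.1, a subgroup $N\le_f G$ is the intersection of $G$ with a
finite index subgroup of $G*_\theta$ exactly when $N$ is periodic under
pullback by $\theta$. Periodic homomorphisms are also the point of departure
in \cite{bs}. We will use this principle in the following form.

\begin{prop}\label{per}
Let $\theta$ be an injective endomorphism of a finitely generated group $G$.
Then $g\in G$ lies in the finite residual of $G*_\theta$ if and only if every
$N\le_f G$ contains $\theta^k(g)$ for all large $k$.
\end{prop}
\begin{proof}
Suppose the condition holds and let $\pi$ map $G*_\theta$ to a finite group.
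Then $\pi(\theta^k(g))$ is trivial for large $k$. It is also conjugate to
$\pi(g)$, so $\pi(g)=1$.

Conversely let $g$ be in the finite residual and let $\rho$ be a
homomorphism from $G$ to a finite group $F$. As $\mbox{Hom}(G,F)$ is finite,
there is $l>0$ with $\rho\theta^{k+l}=\rho\theta^k$ for all large $k$. For
such $k$ define $\Phi:G\rightarrow F^l$ by
\[\Phi(h)=(\rho\theta^k(h),\rho\theta^{k+1}(h),\ldots,
\rho\theta^{k+l-1}(h)).\]
Composing $\Phi$ with $\theta$ shifts the coordinates cyclically, so $\Phi$
extends to a homomorphism from $G*_\theta$ to the finite group $F\wr C_l$.
Hence $\Phi(g)=1$ and $\theta^k(g)\in\ker\rho$.
\end{proof}

Let us call $\theta$ {\bf contracting} if every $N\le_f G$ contains
$\theta^k(G)$ for some $k$.

\begin{co}\label{con}
An injective endomorphism $\theta$ of a finitely generated group $G$ is
contracting if and only if every finite index subgroup of $G*_\theta$ is a
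cyclic cover.
\end{co}
\begin{proof}
The second condition says that $G$ lies in the finite residual of
$G*_\theta$. Now apply Proposition \ref{per} to a finite generating set of $G$.
\end{proof}

To detect failure of the Hopf property we use the method of Sapir and Wise
in \cite{sw}.

\begin{lem}\label{hopf}
Let $\theta$ be an injective endomorphism of $G$. If $G$ has a non injective
endomorphism $\psi$ with $\psi\theta=\theta\psi$ and $\theta(G)\le\psi(G)$
then $G*_\theta$ is non Hopfian.
\end{lem}
\begin{proof}
As the two maps commute, $\psi$ extends to an endomorphism of $G*_\theta$
fixing $t$, which is again not injective. Its image contains $t$ and
$\theta(G)$, hence also $G=t^{-1}\theta(G)t$.
\end{proof}

\section{Soluble groups}

P.\,Hall obtained non Hopfian soluble groups in \cite{ha} by factoring out
part of the top right corner from a group of triangular matrices, and Abels
found finitely presented groups of this kind in \cite{ab}. Being finitely
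generated and non Hopfian, those groups are not residually finite. We use
matrices of the same shape, but over a ring chosen so that the quotient is
residually finite and the Hopf property only fails in the HNN extension.

We work inside the power series ring $\z[[u,v]]$ and put $z=uv$. Let $U$ be
the group of units generated by the six elements
\[1+w\quad\mbox{and}\quad 1+w+w^2\qquad\mbox{for }w\in\{u,v,z\},\]
and let $U_0$ be the subgroup generated by the four with $w\in\{u,z\}$. The
additive spans of $U$ and $U_0$ are subrings, which we call $R$ and $R_0$.
They are obtained from $\z[u,v]$ and $\z[u,z]$ respectively by inverting the
elements listed. Finally let $W$ be the subring of $\z[[u,v]]$ consisting of
the series that only involve monomials $u^iv^j$ with $i\ge j$.

\begin{lem}\label{closed}
We have $R\cap W=R_0$. In particular $v\notin R_0$, and if $r\in R$ with
$zr\in R_0$ then $r\in R_0$.
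\end{lem}
\begin{proof}
An element of $W$ with constant term 1 has its inverse in $W$, so
$R_0\subseteq W$. Given $r\in R\cap W$, we clear the denominators involving
$u$ or $z$ to find $d\in U_0$ with $dr=f(u,v)/g(v)$, where $f$ and $g$ are
integer polynomials and $g(0)=1$. Thus only finitely many powers of $u$
occur in the series $dr$. But $dr\in W$, so it is a finite integer
combination of monomials $u^iv^j=u^{i-j}z^j$ with $i\ge j$. Hence $dr$ and
$r$ are in $R_0$. For the last part, multiplication by $z$ does not change
$i-j$, so $zr\in W$ implies $r\in W$.
\end{proof}

Let $A$ be the group of matrices
\[\begin{pmatrix} d_1&*&*&*\\ 0&d_2&*&*\\ 0&0&d_3&*\\ 0&0&0&1\end{pmatrix}
\qquad\mbox{with }d_1\in U_0,\quad d_2,d_3\in U\]
and with the starred entries in $R$. Conjugation by such a matrix sends
$e_{14}(r)$ to $e_{14}(d_1r)$, so $C=e_{14}(R_0)$ is a normal subgroup of $A$
and is the normal closure of $e_{14}(1)$. In this section our base is
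\[G=A/C.\]
The unitriangular matrices form a metabelian normal subgroup of $A$ with
abelian quotient, so $G$ is soluble of derived length at most 3.

\begin{prop}\label{rtfn}
The group $G$ is residually torsion free nilpotent.
\end{prop}
\begin{proof}
For $k\ge 1$ let $Q_k$ be the quotient of $\z[[u,v]]$ in which all terms of
total degree at least $k$ are discarded, and let $W_k$ be the image of $W$.
Both $Q_k$ and $Q_k/W_k$ are free abelian, with bases of monomials. Let $A_k$
be the group of upper triangular matrices over $Q_k$ with diagonal
$(d_1,d_2,d_3,1)$, where each $d_i$ has constant term 1 and $d_1\in W_k$.
Then $C_k=e_{14}(W_k)$ is normal in $A_k$ and we have a homomorphism from $G$
to $A_k/C_k$.

The group $A_k$ is nilpotent because it lies in $1+J$ for a nilpotent ideal
$J$ of the ring of upper triangular matrices. On taking one diagonal at a
time, we see that $A_k/C_k$ has a normal series whose factors are the diagonal
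group, $Q_k^3$, $Q_k^2$ and $Q_k/W_k$. These are all torsion free (for the first,
look at the non constant terms of lowest degree), so $A_k/C_k$ is too.
Finally an element of $A$ which maps into $C_k$ for every $k$ must be
$e_{14}(r)$ with $r\in R\cap W$, and so it is in $C$ by Lemma \ref{closed}.
\end{proof}

The units $1+w+w^2$ are there to make $G$ finitely presented, following a
device of Baumslag in \cite{ba}. To verify this we quote the theorem of
Bieri and Strebel in \cite{bst}. Let $Q$ be a finitely generated abelian
group and $M$ a finitely generated $\z Q$-module. Suppose that for each non
zero homomorphism $\chi:Q\rightarrow\mathbb R$, the module $M$ is finitely
generated over the monoid ring of $\{q:\chi(q)\ge 0\}$ or over that of
$\{q:\chi(q)\le 0\}$. Then $M\rtimes Q$ is finitely presented.

\begin{lem}\label{meta}
The group $R\rtimes U$, with $U$ acting by multiplication, is finitely
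presented.
\end{lem}
\begin{proof}
Given a non zero $\chi:U\rightarrow\mathbb R$, choose $w\in\{u,v,z\}$ such
that $\chi$ does not vanish on both $a=1+w$ and $b=1+w+w^2$. We have
\[1-a+a^2-b=0.\]
Of the four values $0,\chi(a),2\chi(a),\chi(b)$, either the least or the
greatest is attained only once. Indeed if $\chi(a)=0$ then $\chi(b)$ is such
a value, and otherwise $\chi(b)$ can equal at most one of $0$ and $2\chi(a)$.
On replacing $\chi$ with $-\chi$ if needed, we can assume it is the least.
Dividing the relation by the corresponding term gives
$1=\pm q_1\pm q_2\pm q_3$ with $q_i\in U$ and $\chi(q_i)>0$. If we multiply any
$q\in U$ by a high power of this expression then we have written $q$ as an
integer combination of elements on which $\chi$ is positive. Thus $R$ is a
cyclic module over the monoid ring of $\{q:\chi(q)\ge 0\}$.
\end{proof}

The next step is Abels' argument carried out over $R$. Results for general
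rings can be found in \cite{sr}, but we give the details in our case.

\begin{prop}\label{fpsol}
The group $G$ is finitely presented.
\end{prop}
\begin{proof}
Let $B\le A$ be defined by $d_1=1$. As $A=B\rtimes U_0$ and $C$ is the normal
closure of one element, it is enough to show that $B$ is finitely presented.

Let $T\cong U\times U$ be the diagonal subgroup of $B$. It acts on $e_{ij}(R)$
through the character $\chi_{ij}:T\rightarrow U$, where
\[\chi_{12}=d_2^{-1},\quad\chi_{13}=d_3^{-1},\quad\chi_{23}=d_2d_3^{-1},
\quad\chi_{24}=d_2,\quad\chi_{34}=d_3.\]
For each of these five positions, $e_{ij}(R)\rtimes T\cong(R\rtimes U)\times U$
is finitely presented by Lemma \ref{meta}. Take the free product of the five
groups amalgamated over $T$, writing $x_{ij}(r)$ and $X_{ij}$ for the copies of
$e_{ij}(r)$ and $e_{ij}(R)$. We impose the two relations
\[[x_{12}(1),x_{23}(1)]=x_{13}(1),\qquad [x_{23}(1),x_{34}(1)]=x_{24}(1),\]
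along with $[x_{ij}(1),x_{kl}(1)]=1$ for the six pairs of positions
\[\{12,13\},\ \{13,23\},\ \{23,24\},\ \{24,34\},\ \{12,34\},\ \{13,24\}.\]
This defines a finitely presented group $\tilde B$ surjecting to $B$, and we
show that the surjection is injective.

For each of the eight pairs of positions in these commutators, the map
$(\chi_{ij},\chi_{kl}):T\rightarrow U\times U$ is onto. As $U$ spans $R$, on
conjugating by $T$ we find that $X_{ij}$ and $X_{kl}$ commute for the six pairs
listed. We also find that
\begin{equation}\label{st}
[x_{12}(r),x_{23}(s)]=x_{13}(rs),\qquad [x_{23}(r),x_{34}(s)]=x_{24}(rs)
\end{equation}
for $r,s\in U$. The first of these says that $x_{12}(r)$ conjugates $x_{23}(s)$
to $x_{13}(rs)x_{23}(s)$. Since $X_{13}$ commutes with $X_{12}$ and $X_{23}$, this
extends additively to all $s\in R$ and then to all $r\in R$. The same goes
for the second, so (\ref{st}) holds for all $r,s\in R$.

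It remains to recover the corner. Put
\[c(r,s)=[x_{12}(r),x_{24}(s)],\qquad c'(r,s)=[x_{13}(-r),x_{34}(-s)].\]
The subgroup $X_{13}X_{23}$ is normalised by $X_{12}$ and centralised by
$X_{24}$, so it is centralised by every $c(r,s)$. Now conjugate $x_{23}(s)$ by the
commuting elements $x_{12}(r)$ and $x_{34}(-s')$ in both orders. This gives
\[x_{13}(rs)\,x_{23}(s)\,c(r,ss')\,x_{24}(ss')=
x_{13}(rs)\,c'(rs,s')\,x_{23}(s)\,x_{24}(ss'),\]
and hence $c(r,ss')=c'(rs,s')$. On taking $s'=1$ and then $s=1$, we see that
$c(r,s)$ and $c'(r,s)$ are equal and depend only on $rs$. Call this element
$x_{14}(rs)$. It commutes with $X_{13}$ and $X_{23}$ as noted, with $X_{34}$
because it lies in $\langle X_{12},X_{24}\rangle$, and with $X_{12}$ and $X_{24}$
because it lies in $\langle X_{13},X_{34}\rangle$. Thus it is central in the
group $Y$ generated by the five $X_{ij}$. It follows that $x_{14}(r)=c(1,r)$ is
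additive in $r$, so these elements form a subgroup $X_{14}$.

Modulo $X_{14}$ the subgroups $X_{13}$ and $X_{24}$ are central in $Y$, and
modulo all three $Y$ is abelian. As $T$ normalises $Y$, we obtain
\[\tilde B=X_{12}X_{23}X_{34}X_{13}X_{24}X_{14}T.\]
A product of this form maps to the identity matrix only if all seven
factors are trivial, so $\tilde B\cong B$.
\end{proof}

\begin{thm}\label{sol}
The group $G$ is finitely presented, soluble of derived length 3 and
residually torsion free nilpotent, hence residually finite. It has an
injective endomorphism $\theta$ such that $G*_\theta$ is neither residually
finite nor Hopfian.
\end{thm}
\begin{proof}
For non zero $r\in R$ let $\mu_r$ be the endomorphism of $A$ which multiplies
the three off diagonal entries in the first row by $r$. (Over the field of
fractions, this is conjugation by $\mbox{diag}(r,1,1,1)$.) We have
$\mu_r\mu_s=\mu_{rs}$, and $\mu_r(C)\le C$ if $r\in R_0$. Let $\theta$ and $\psi$
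be the endomorphisms of $G$ induced by $\mu_z$ and $\mu_u$. If $\mu_z(g)\in C$
then $g=e_{14}(r)$ with $zr\in R_0$, so $g\in C$ by Lemma \ref{closed}. Thus
$\theta$ is injective.

The element $e_{14}(v)$ is non trivial in $G$ and we claim it lies in the
finite residual of $G*_\theta$. Suppose that $C\le N\unlhd_f A$. The set
$I=\{r:e_{12}(r)\in N\}$ is an additive subgroup of finite index in $R$ which
is preserved by $U$, so it is an ideal. Taking commutators with $e_{24}(1)$
shows that $e_{14}(I)\le N$. As $R/I$ is finite there is $l>0$ with
$u^k\equiv u^{k+l}$ modulo $I$ for all large $k$, and then
\[z^kv=u^kv^{k+1}\equiv u^{k+l}v^{k+1}\in R_0.\]
Hence $\mu_z^k(e_{14}(v))\in N$ for all large $k$, and the claim follows from
Proposition \ref{per}.

Next $\psi$ commutes with $\theta$, and $\theta(G)\le\psi(G)$ because
$\mu_z=\mu_u\mu_v$ on $A$. But $\mu_u(e_{14}(v))=e_{14}(z)\in C$, so $\psi$ is not
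injective and $G*_\theta$ is non Hopfian by Lemma \ref{hopf}.

The properties of $G$ come from Propositions \ref{rtfn} and \ref{fpsol},
since finitely generated nilpotent groups are residually finite. Lastly $G$ is
not metabelian, because by \cite{rs} ascending HNN extensions of finitely
generated metabelian groups are residually finite.
\end{proof}

\noindent
Notes: (1) The result just quoted from \cite{rs} shows that derived length 3
cannot be lowered. As $\theta$ does not change diagonal entries, $G*_\theta$ is
also soluble of derived length 3.\\
(2) By \cite{bu} Corollary 6.3, an ascending HNN extension of a finitely
generated, residually finite $p$ group $G$ is residually finite whenever
$\theta$ is invertible on $G/G^p[G,G]$. Our base is residually finite $p$ for
every prime $p$, because finitely generated torsion free nilpotent groups
are. Thus even this, together with finite presentability, does not allow the
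hypothesis on $\theta$ to be dropped.

\medskip
Hirshon asked in \cite{hi} whether every endomorphism $\psi$ of a finitely
generated, residually finite group $G$ is injective on $\psi^k(G)$ for some
$k$. Wise gave a finitely generated counterexample in \cite{wi}, and we now
have one which is finitely presented.

\begin{co}\label{hir}
There is a finitely presented, residually torsion free nilpotent group $G$
with an endomorphism $\psi$ that is not injective on $\psi^k(G)$ for any $k$.
\end{co}
\begin{proof}
With $G$ and $\psi$ as above, $\psi^k$ sends $e_{14}(v^{k+1})$ to
$e_{14}(u^kv^{k+1})$. This is non trivial in $G$ by Lemma \ref{closed} but it
lies in the kernel of $\psi$.
\end{proof}

\section{Semidirect products of matrix groups}

Most of the base in Theorem \ref{sol} is still visible in finite quotients of
the extension, because $R$ has many finite quotients in which $z$ is a unit.
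To prevent this we will move to non commutative rings, and so we need a way
of putting such a ring into a finitely presented group. Abelian normal
subgroups are used for a similar purpose in \cite{kms}, where they encode
Minsky machines in finitely presented, residually finite groups. Another
approach is to use the Steinberg group of a graded ring, as in \cite{oai}, but
then residual finiteness requires control of its $K_2$. We avoid this by
keeping the ring in an abelian normal subgroup and acting on it with matrices
over a free algebra.

From now on $X$ is a finite set and $S=\F\langle X\rangle$ is the free
associative algebra on $X$. It has a basis consisting of the words $w$ in $X$,
whose length we denote by $|w|$, with the empty word written as 1. We will use
the following known result.

\begin{thm}\label{km}
For $n\ge 5$ the group $GL_n(S)$ is generated by elementary matrices and is
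finitely presented.
\end{thm}

Here generation is due to Cohn \cite{co}. Silvester showed in \cite{si} that
the Steinberg relations are defining relations (there being no non trivial
units in $\F$), and Krsti\'c and McCool reduced these to finitely many in
\cite{km}. Since $[e_{ik}(a),e_{kj}(b)]=e_{ij}(ab)$ for distinct $i,j,k$, the
involutions $e_{ij}(s)$ with $s\in X\cup\{1\}$ already generate $GL_n(S)$.

We fix $H=GL_5(S)$. For any quotient algebra $R$ of $S$, we can form the
group of block matrices
\[L(R)=\left\{\begin{pmatrix}g&m\\0&h\end{pmatrix}:g,h\in H,\ m\in M_5(R)
\right\}=M_5(R)\rtimes(H\times H),\]
where $(g,h)$ sends $m$ to $gmh^{-1}$. We write $\lambda_{ij}(a)$ and
$\rho_{ij}(a)$ for $e_{ij}(a)$ in the first and second copy of $H$ respectively.

\begin{lem}\label{ideal}
The normal subgroups of $L(R)$ that are contained in $M_5(R)$ are the
subgroups $M_5(I)$, for $I$ a two sided ideal of $R$.
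\end{lem}
\begin{proof}
Such a subgroup is preserved by left and right multiplication by
$e_{ij}(a)-1=aE_{ij}$ for $i\ne j$. These matrices generate the full matrix
ring, so the subgroup is a two sided ideal of $M_5(R)$ and hence has the
form $M_5(I)$. The converse is clear.
\end{proof}

The next proof is an induction on word length in the spirit of \cite{km}.
The point is that a word can be built up from either end, and the two ways
of doing so commute.

\begin{prop}\label{fp}
If $R$ is the quotient of $S$ by a finitely generated two sided ideal then
$L(R)$ is finitely presented. It is generated by $H\times H$ and $M_5(\F)$.
\end{prop}
\begin{proof}
By Lemma \ref{ideal} the kernel of $L(S)\rightarrow L(R)$ is the normal
closure of finitely many elements, so we can assume that $R=S$.

For $d\ge 1$ let $\Lambda_d$ be obtained from $H\times H$ by adding generators
$b_{ij}(w)$, standing for $wE_{ij}$, where $1\le i,j\le 5$ and $|w|\le d$. The
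new relations are as follows, where $s\in X\cup\{1\}$:
\begin{itemize}
\item[(i)] the $b_{ij}(w)$ commute with each other and have square 1;
\item[(ii)] for $|w|<d$, the commutator $[\lambda_{ik}(s),b_{lj}(w)]$ is
$b_{ij}(sw)$ if $l=k$ and is 1 otherwise;
\item[(iii)] for $|w|<d$, the commutator $[\rho_{mj}(s),b_{il}(w)]$ is
$b_{ij}(ws)$ if $l=m$ and is 1 otherwise.
\end{itemize}
Each $\Lambda_d$ is finitely presented by Theorem \ref{km}. Taken over all $d$,
these relations present the additive group $M_5(S)$ and give the action on it
of a generating set of $H\times H$, so the direct limit of the $\Lambda_d$ is
$L(S)$. The natural map $\Lambda_d\rightarrow\Lambda_{d+1}$ is onto by (ii). We
give it a left inverse by defining elements $b_{ij}(w)\in\Lambda_d$ for
$|w|=d+1$ such that all relations of $\Lambda_{d+1}$ hold. It will follow that
$L(S)\cong\Lambda_1$, which proves both statements.

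First let $|w|=d$ and write $w=w's'$ with $s'\in X$. For any $m\ne j$ we have
$b_{lj}(w)=[\rho_{mj}(s'),b_{lm}(w')]$. If $l\ne k$ then both entries of this
commutator commute with $\lambda_{ik}(s)$, so $b_{lj}(w)$ does too. This and
the symmetric argument give the commuting cases of (ii) and (iii) for $|w|=d$.

Next let $|w'|=d-1$, let $s,s'\in X\cup\{1\}$ and take any $k\ne i$ and
$m\ne j$. Put
\[\lambda=\lambda_{ik}(s),\quad\rho=\rho_{mj}(s'),\quad b=b_{km}(w'),\quad
p=b_{im}(sw'),\quad q=b_{kj}(w's').\]
Then $\lambda b\lambda^{-1}=pb$ and $\rho b\rho^{-1}=qb$. Conjugating $b$ by
$\lambda\rho=\rho\lambda$ gives $[\lambda,q]qpb=[\rho,p]pqb$. As $p$ and $q$
commute, we conclude that
\begin{equation}\label{two}
[\lambda_{ik}(s),b_{kj}(w's')]=[\rho_{mj}(s'),b_{im}(sw')].
\end{equation}
If $s=1$ and $s'\in X$ then the right hand side is $b_{ij}(w's')$, which is
(ii) for $s=1$ and words of length $d$. Taking $s'=1$ and $s\in X$ does the
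same for (iii). If $s,s'\in X$ then we note that the left hand side of
(\ref{two}) does not involve $m$ and the right hand side does not involve $k$.
So the common value depends on neither, and we define it to be
$b_{ij}(sw's')$. Now all of (ii) and (iii) hold for $|w|=d$. Moreover the
argument of the previous paragraph can be repeated to show that
$\lambda_{ik}(s)$ commutes with $b_{lj}(w)$ for $l\ne k$ and $|w|=d+1$.

Finally we check (i). Let $s\in X$ and $|w|=d$, and take any $y=b_{lm}(w'')$
with $|w''|\le d+1$. Choose $k$ different from $i$ and $l$, so that
\[b_{ij}(sw)=[\lambda_{ik}(s),b_{kj}(w)]\]
and $y$ commutes with $\lambda_{ik}(s)$. If $|w''|\le d$ then $y$ also commutes
with $b_{kj}(w)$, and so with $b_{ij}(sw)$. Thus the new elements commute with
the old ones. Consequently $y$ commutes with $b_{kj}(w)$ when $|w''|=d+1$ as
well, so the new elements commute with each other. Also $b_{ij}(sw)b_{kj}(w)$
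is conjugate to $b_{kj}(w)$ and so has square 1, which gives $b_{ij}(sw)^2=1$.
\end{proof}

Suppose that the defining relations of $R$ are homogeneous, where each
element of $X$ has degree 1. Discarding all terms of degree at least $d$ gives
finite quotients $S_d$ and $R_d$ of $S$ and $R$, and so a homomorphism from
$L(R)$ to the finite group
\[L_d=M_5(R_d)\rtimes(GL_5(S_d)\times GL_5(S_d)).\]
Any non identity element survives for large $d$, so $L(R)$ is residually
finite. This already shows that the behaviour in Corollary \ref{hir} can be
much worse.

\begin{co}
There is a finitely presented, residually finite group with an endomorphism
$\psi$ for which no algorithm decides, given an element $g$, whether
$\psi^k(g)=1$ for some $k$.
\end{co}
\begin{proof}
Take a finite monoid presentation of a group $Q$ with unsolvable word
problem. Add a central generator $z$ and replace each relation $w_1=w_2$ with
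$z^{|w_2|}w_1=z^{|w_1|}w_2$. Let $R$ be the algebra of the resulting monoid over
$\F$, so that $L(R)$ is finitely presented and residually finite. Let $\psi$
fix $H\times H$ and multiply $M_5(R)$ by $z$. A word $w$ is trivial in $Q$ if
and only if $z^kw=z^{k+|w|}$ in $R$ for some $k$: in one direction we follow a
derivation of $w=1$ and in the other we set $z=1$. But this says that some
power of $\psi$ kills $(w-z^{|w|})E_{11}$.
\end{proof}

\section{Contracting endomorphisms}

We now take $X=\{z,x_1,x_2,y_1,y_2\}$, and let $R$ be the quotient of $S$ in
which $z$ is central and
\[x_1y_1=x_2y_2=z^2,\qquad x_1y_2=x_2y_1=0.\]
These are homogeneous versions of the relations $x_iy_j=\delta_{ij}$, familiar
from the work of Leavitt and Cohn on invariant basis number (see \cite{co2}).
Regard $R$ as an algebra over $\F[z]$. The four words $x_iy_j$ have no
overlaps, so by the diamond lemma of \cite{be} an $\F$-basis for $R$ is given by
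the monomials $z^cww'$, where $c\ge 0$, $w$ is a word in $y_1,y_2$ and $w'$ is a
word in $x_1,x_2$. In particular $\F[z]$ is a subring of both $S$ and $R$.

\begin{lem}\label{nil}
Every two sided ideal $I$ of finite index in $R$ contains a power of $z$.
\end{lem}
\begin{proof}
Some positive power $e$ of $z$ is a central idempotent in $R/I$. In the finite
ring $e(R/I)$, which has identity $e$, the image of $z$ is a unit. Hence the
image of $x_1$ has a right inverse, and so by finiteness it is a unit too. Now
$x_1y_2=0$ forces $y_2=0$ in this ring, so the unit $z^2=x_2y_2$ is zero. Thus
$e=0$.
\end{proof}

Let $\theta$ be the endomorphism of $S$ with $\theta(s)=zs$ for all $s\in X$,
so that
\[\theta^k(s)=z^{2^k-1}s.\]
It descends to $R$, where it multiplies a homogeneous element of degree $d$ by
$z^d$. In both $S$ and $R$ it sends distinct basis monomials to distinct basis
monomials, and only powers of $z$ are sent to powers of $z$. Therefore in both
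rings
\begin{equation}\label{sat}
\theta\mbox{ is injective and }\theta^{-1}(\F[z])=\F[z].
\end{equation}

Lemma \ref{nil} tells us about the abelian normal subgroup of $L=L(R)$, but it
says nothing about the quotient $H\times H$. We deal with this by making the
three blocks conjugate over $\F[z]$. Let $K=GL_{10}(\F[z])$ and let $P\le K$ be
the subgroup in which the lower left $5\times 5$ block is zero. Then $P$ is
also a subgroup of $L$. It consists of exactly those elements of $L$ with all
entries in $\F[z]$, because a matrix over $\F[z]$ that is invertible over $S$ is
invertible over $\F[z]$, as we see by sending the $x_i$ and $y_i$ to zero. We
define
\[\Delta=L*_PK.\]

\begin{prop}\label{delta}
The group $\Delta$ is finitely presented and residually finite. Applying
$\theta$ to the matrix entries in $L$ and $K$ defines an injective endomorphism
of $\Delta$.
\end{prop}
\begin{proof}
The group $L$ is finitely presented by Proposition \ref{fp}. So are $K$ and $P$,
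on taking $X=\{z\}$ in Theorem \ref{km} and Proposition \ref{fp}, and hence so
is $\Delta$.

Recall that a non identity element of an amalgamated product either lies in
the amalgamated subgroup or is a reduced product, that is a non empty product
of terms which come alternately from the two factors and lie outside that
subgroup. Conversely every reduced product is non trivial. Now $\theta$ gives
injective endomorphisms of $L$ and $K$ which agree on $P$. It sends
$L\setminus P$ into itself by (\ref{sat}), and it sends $K\setminus P$ into
itself because a non zero block stays non zero. So $\theta$ takes reduced
products to reduced products and is injective on $\Delta$.

For residual finiteness we use compatible filtrations, as in \cite{ba2}. Let
$K_d=GL_{10}(\F[z]/(z^d))$ and let $P_d$ be its block upper triangular subgroup.
As $\F[z]/(z^d)$ embeds in $S_d$ and $R_d$, we have that $P_d$ is also a subgroup
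of $L_d$. Truncation gives a homomorphism
\[\epsilon_d:\Delta\rightarrow L_d*_{P_d}K_d.\]
The target is an amalgam of finite groups, so it is virtually free and hence
residually finite. An element of $L\setminus P$ has an entry involving a basis
monomial that is not a power of $z$, and an element of $K\setminus P$ has a non
zero lower left block. In either case its image lies outside $P_d$ for all
large $d$. Thus any given reduced product stays reduced under $\epsilon_d$ for
large $d$, and any non identity element of $P$ survives too.
\end{proof}

When $d=1$ we have $L_1=P_1$, so $\epsilon=\epsilon_1$ maps $\Delta$ to
$K_1=GL_{10}(\F)$. On $L$ and $K$ it takes the constant term of every entry. We
identify $GL_{10}(\F)$ with the constant matrices in $K$, so that $\epsilon$ is a
retraction of $\Delta$ onto a finite subgroup and $\epsilon\theta=\epsilon$.

\begin{thm}\label{main}
The group $G=\ker\epsilon$ is infinite, finitely presented and residually
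finite, and $\theta$ restricts to an injective contracting endomorphism of $G$.
Consequently every finite index subgroup of $G*_\theta$ is a cyclic cover, and
every finite quotient of $G*_\theta$ is cyclic.
\end{thm}
\begin{proof}
As $G$ has finite index in the infinite group $\Delta$ and $\theta(G)\le G$, by
Proposition \ref{delta} and Corollary \ref{con} we only need to show that
$\theta$ is contracting. Any finite index subgroup of $G$ contains some
$N\unlhd_f\Delta$, so take such an $N$ and let $\pi:\Delta\rightarrow\Delta/N$ be
the quotient map.

By Lemma \ref{ideal} we have $N\cap M_5(R)=M_5(I)$ for a two sided ideal $I$,
which has finite index in $R$. By Lemma \ref{nil} there is $m$ with $z^m\in I$.
Thus $N$ contains $z^mE_{11}\in M_5(R)$, which lies in $P$ and is equal to
$e_{16}(z^m)$ when regarded as an element of $K$. On conjugating by permutation
matrices in $K$, we find that $N$ contains $e_{ij}(z^m)$ for all distinct $i,j$
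between 1 and 10. Among these are the elements $\lambda_{ij}(z^m)$ and
$\rho_{ij}(z^m)$ of $L$. So for any $f\in S$ and distinct $i,j,l$ we have
\[\lambda_{ij}(z^mf)=[\lambda_{il}(z^m),\lambda_{lj}(f)]\in N,\]
and likewise $\rho_{ij}(z^mf)\in N$.

Now choose $k$ with $2^k>m$. As $\theta^k(s)=z^{2^k-1}s$, the homomorphism
$\pi\theta^k$ kills $\lambda_{ij}(s)$ and $\rho_{ij}(s)$ for all $s\in X$, and so
does $\pi\epsilon$. The two also agree on $GL_{10}(\F)$, which is fixed pointwise
by $\theta$ and $\epsilon$. But these elements together generate $\Delta$. Indeed
the subgroup they generate contains $L$ by Proposition \ref{fp}, and it contains
$K$ because $K$ is generated by the constant matrices and
$e_{12}(z)=\lambda_{12}(z)$. Hence $\pi\theta^k=\pi\epsilon$, and so
$\theta^k(G)\le N$.
\end{proof}

In particular this $G$ embeds in each of its finite index subgroups. We also
have:

\begin{co}
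There is an infinite group with no proper finite index subgroups which is an
ascending union of copies of one finitely presented, residually finite group.
\end{co}
\begin{proof}
With $G$ and $\theta$ as in Theorem \ref{main}, let $\pi$ be a homomorphism from
$\bigcup_{j\ge 0}t^{-j}Gt^j$ to a finite group $F$ and put
$\pi_j(g)=\pi(t^{-j}gt^j)$ for $g\in G$. As $\mbox{Hom}(G,F)$ is finite, there is
$k$ such that every member of it kills $\theta^k(G)$. Thus
$\pi_j=\pi_{j+k}\theta^k$ is trivial for all $j$.
\end{proof}

The base in Theorem \ref{main} contains elements of order 2, whereas that in
Theorem \ref{sol} is torsion free. We do not know whether an example answering
the question of Sapir and Wise can have a base with a finite classifying space.

\end{document}
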